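\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\hbC}{\hat{\mathbb{C}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}

\newcommand{\TS}{\mathit{TS}}
\newcommand{\AT}{\mathit{AT}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\CM}{\mathit{CM}}
\newcommand{\EX}{\mathit{EX}}

\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\numberwithin{equation}{section}

\newcommand{\head}[1]{\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}

\begin{document}

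\title[Cremer points and direct singularities]{Cremer points and direct singularities of Schr\"oder maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We sharpen the theorem of Drasin and Okuyama which locates
 the transcendental singularities of the Schr\"oder maps of a rational function.
 We determine exactly the points over which direct singularities lie.
 We show that a periodic singularity can lie over a Cremer point only if
 that point is in the orbit closures of two distinct critical values.
 Such singularities do exist: in every degree there are rational functions
 each of whose Schr\"oder maps has exactly one transcendental singularity,
 and it lies over a Cremer point.
 For polynomials we obtain a stronger obstruction. In particular,
 the asymptotic values of the Schr\"oder maps of $z^d+c$ are,
 for every $c$, precisely the attracting and parabolic periodic points.
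\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $f$ is a rational function on $\hbC$ of degree $d\ge 2$,
with iterates $f^k$ and critical set $C(f)$.
Our reference for complex dynamics is \cite{Milnor}.
A repelling periodic point $z_0$ of period $p$ and multiplier $\lambda$
is linearized by a meromorphic function $h$ on $\bC$,
the {\itshape Schr\"oder map} (or Poincar\'e function) of $f$ at $z_0$.
It satisfies $h(0)=z_0$, $h'(0)=1$ in a local coordinate, and
\begin{gather}
 f^p(h(w))=h(\lambda w)\quad(w\in\bC).\label{eq:Schroder}
\end{gather}
We ask which points can be asymptotic values of $h$.

\begin{notation}
 We write $U_r(a)$ for the spherical disk of center $a$ and radius $r$,
 and put $\bD_r:=\{|z|<r\}$, $\bD:=\bD_1$.
 The Julia set is $J(f)$, and $\AT(f)$, $\PB(f)$, $\CM(f)$ are the sets of
 attracting (including superattracting), parabolic and Cremer periodic points.
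 The {\itshape orbit} of $z$ is $\{f^k(z);k\ge 0\}$,
 and $\omega(z)$ is its omega-limit set.
 The {\itshape Ma\~n\'e set} $M(f)\subset J(f)$ is the union of the sets $\omega(c)$
 over all $c\in C(f)\cap J(f)$ with $c\in\omega(c)$.
\end{notation}

A {\itshape transcendental singularity} of $h$ {\itshape over} $a\in\hbC$ is
a nested family $\cA=\{A_r\}_{r>0}$ with empty intersection,
in which $A_r$ is a component of $h^{-1}(U_r(a))$. Each $A_r$ is then unbounded.
We write $h(\cA):=a$, and $\TS(h)$ for the set of all such $\cA$,
so that $h(\TS(h))$ is the set of asymptotic values of $h$.
If $h$ omits $a$ on some $A_r$, then $\cA$ is {\itshape direct},
and otherwise it is {\itshape indirect}.

Two nested families are equivalent ($\sim$) when each member of either one
contains a member of the other.
By \cite[Theorem 1.4]{DO}, there is a bijection $\Lambda$ of $\TS(h)$ such that
\begin{gather}
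 \Lambda^j\cA\sim\{\lambda^jA_r\}_{r>0}\quad(j\in\bZ),
 \qquad h(\Lambda\cA)=f^p(h(\cA)).\label{eq:Lambda}
\end{gather}
A singularity is {\itshape periodic} if some positive power of $\Lambda$ fixes it.
Our starting point is the following result.

\begin{theorem}[Drasin-Okuyama {\cite[Theorem 1]{DO}}]\label{th:DO}
 Let $\cA\in\TS(h)$. Then
 \begin{enumerate}
  \item $h(\cA)\in\AT(f)\cup\PB(f)\cup M(f)$;\label{item:all}
  \item $h(\cA)\in\AT(f)\cup\PB(f)\cup\CM(f)$ if $\cA$ is periodic;\label{item:per}
  \item $h(\cA)\in\AT(f)$ if $\cA$ is direct.\label{item:dir}
 \end{enumerate}
\end{theorem}

The same paper shows that every point of $\AT(f)\cup\PB(f)$ is an asymptotic value of
some Schr\"oder map. It does not decide whether any other point can be one,
nor which attracting points carry direct singularities.
For polynomials, Derfel, Grabner and Vogl \cite{DGV} describe the asymptotics of $h$
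over attracting basins, and Mihaljevi\'c-Brandt and Peter \cite{MP} show that
an attracting point is an asymptotic value only if $z_0$ lies on the boundary of
its immediate basin; see also \cite{ER}.
As far as we know, Theorem \ref{th:DO} has remained the best general statement.

\begin{definition}
 Let $a\in\AT(f)$ have period $q$, and let $D$ be the Fatou component containing $a$.
 We say that $a$ is {\itshape locally exceptional}, and write $a\in\EX(f)$,
 if $f^{-q}(a)\cap D=\{a\}$.
 We denote by $\CM_2(f)$ the set of Cremer points which lie in
 the orbit closures of at least two distinct critical values of $f$.
\end{definition}

Since $f^q:D\to D$ has degree at least two,
locally exceptional points are superattracting.
Our first theorem replaces (\ref{item:dir}) by an equivalence and
strengthens (\ref{item:per}).

\begin{mainth}\label{th:main}
 Let $h$ be a Schr\"oder map of the rational function $f$, and let $\cA\in\TS(h)$. Then
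 \begin{gather}
  \cA\text{ is direct}\iff h(\cA)\in\EX(f),\label{eq:direct}\\
  \cA\text{ is periodic}\implies h(\cA)\in\AT(f)\cup\PB(f)\cup\CM_2(f).\label{eq:periodic}
 \end{gather}
 Over every point of $\EX(f)$ lies a direct singularity of some Schr\"oder map of $f$.
\end{mainth}

For polynomials all singularities are periodic, and we can say more.
Given a cycle $O$, let $C_O$ be the set of critical points whose orbits do not meet $O$.

\begin{mainth}\label{th:poly}
 Let $f$ be a polynomial, and suppose that a point of a Cremer cycle $O$ is
 an asymptotic value of some Schr\"oder map of $f$. Then
 \begin{gather}
  \lim_{n\to\infty}\,\min_{c\in C_O}\dist(f^n(c),O)=0,\label{eq:guard}
 \end{gather}
 and there are two critical points $c_0,c_1$ with disjoint infinite orbits
 such that $O\subset\omega(c_0)\cap\omega(c_1)$.
\end{mainth}

One might hope that asymptotic values are always attracting or parabolic.
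For rational functions this is false, in every degree. Consider
\begin{gather}
 f_\mu(z):=\frac{\mu z}{(1+z)^d}\qquad(|\mu|=1,\ d\ge 2),\label{eq:family}
\end{gather}
which fixes $0$ with multiplier $\mu$.

\begin{mainth}\label{th:example}
 Let $d\ge 2$.
 \begin{enumerate}
  \item If $0$ is a Cremer point of $f_\mu$, then it is an asymptotic value of
	every Schr\"oder map of $f_\mu$.\label{item:every}
  \item For $\mu$ in a dense $G_\delta$ subset of the unit circle,
	$0$ is a Cremer point of $f_\mu$, and every Schr\"oder map of $f_\mu$ has
	exactly one transcendental singularity.
	This singularity lies over $0$ and is fixed by $\Lambda$.\label{item:generic}
 \end{enumerate}
\end{mainth}

Thus the last term cannot be removed from (\ref{item:all}) or (\ref{item:per}) of
Theorem \ref{th:DO}, or from \eqref{eq:periodic}.
When $d=2$, $f_\mu$ has only two critical values,
so the number two in the definition of $\CM_2(f)$ is best possible.
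Also, $f_\mu$ has only one infinite critical orbit,
so Theorem \ref{th:poly} does not extend to rational functions.

\head{Polynomials with few critical orbits.}
Theorem \ref{th:poly} gives a complete answer for a large class of polynomials.

\begin{maincoro}\label{th:exact}
 Let $f$ be a polynomial such that no Cremer cycle is accumulated by
 two disjoint infinite critical orbits; for example, $f(z)=z^d+c$ with any $c\in\bC$.
 Then, with $h$ ranging over the Schr\"oder maps of $f$,
 \begin{gather*}
  \bigcup_h h(\TS(h))=\AT(f)\cup\PB(f).
 \end{gather*}
\end{maincoro}

Following \cite{DO}, call an entire function $g$ {\itshape complete} if
each $a\in\bC$ has a neighborhood $U_r(a)$ whose preimage under $g$ has
only bounded components. The next statement was proved in \cite[Corollary 3]{DO}
for $c$ in the interior of the connectedness locus,
in connection with the Fatou conjecture. We remove that restriction.

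\begin{maincoro}\label{th:complete}
 Let $c\in\bC$. All Schr\"oder maps of $z^d+c$ are complete if and only if
 $z^d+c$ has no attracting or parabolic cycle in $\bC$.
\end{maincoro}

\head{What remains open.}
Our results fall short of two natural statements.
The first is that Corollary \ref{th:exact} holds for all polynomials.
By a theorem of P\'erez-Marco \cite{PM}, no orbit converges to a Cremer cycle
without landing on it. So in a counterexample, by \eqref{eq:guard},
several critical orbits would have to take turns staying near the cycle for all time.
We cannot exclude this; compare the mother hedgehog conjecture \cite[Conjecture II]{DLZ}.
The second is that every singularity of a meromorphic Schr\"oder map is periodic.
We have neither a proof nor a counterexample, and \eqref{eq:periodic} says nothing about
non-periodic singularities, if they exist.

\section{Dynamical and function-theoretic results}\label{sec:known}

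\head{Dynamics.}
We often use the fact that if an open set $U$ meets $J(f)$,
then $f^n(U)\supset J(f)$ for all large $n$ (\cite[\S 14]{Milnor}).
We also need the following.

\begin{theorem}[Ma\~n\'e \cite{Mane}]\label{th:Mane}
 For every Cremer cycle $O$ of $f$, there is $c\in C(f)$ with
 $c\in\omega(c)$ and $O\subset\omega(c)$.
\end{theorem}

\head{Schr\"oder maps.}
The order of $h$ is $\rho=\log d^p/\log|\lambda|<\infty$ (\cite[p.\ 160]{Valiron}).
By the Denjoy-Carleman-Ahlfors theorem \cite[Chapter XI]{Nevanlinna},
$h$ has at most $\max\{2\rho,1\}$ direct singularities.
We quote three further results from \cite{DO}.

\begin{theorem}[{\cite[\S 2, Corollary 1 and Theorem 3]{DO}}]\label{th:DOmore}
 \mbox{}
 \begin{enumerate}
  \item If $f$ is a polynomial, then $h$ is entire and every $\cA\in\TS(h)$ is periodic.
	\label{item:entire}
  \item Every point of $\AT(f)\cup\PB(f)$ is an asymptotic value of
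	some Schr\"oder map of $f$.\label{item:converse}
  \item If $g$ is entire of finite order, $a\in\bC$, and $g^{-1}(U_r(a))$ has
	an unbounded component for every $r>0$, then $a$ is an asymptotic value of $g$.
	\label{item:complete}
 \end{enumerate}
\end{theorem}

Part (\ref{item:converse}) rests on a theorem of Przytycki and Zdunik \cite{PZ}.
The counting in the next lemma is taken from the proof of \cite[Theorem 2]{DO}.

\begin{lemma}\label{th:Iversen}
 Let $V\subset\hbC$ be a domain and $Y$ a component of $h^{-1}(V)$.
 Then $h(Y)$ is dense in $V$, and $\#(V\setminus h(Y))\le\max\{2\rho,1\}$.
\end{lemma}

\begin{proof}
 Density is Iversen's theorem \cite[Chapter XI]{Nevanlinna}.
 Let $b\in V\setminus h(Y)$. Using density repeatedly, we find nested components of
 $h^{-1}(U_{1/j}(b))$, for all large $j$, inside $Y$.
 They define a direct singularity over $b$.
 The Denjoy-Carleman-Ahlfors theorem now gives the bound.
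\end{proof}

\head{Pulling back along a cycle.}
By \eqref{eq:Schroder}, for every $V\subset\hbC$ and $j\ge 0$,
\begin{gather}
 h^{-1}(f^{-pj}(V))=\lambda^{-j}h^{-1}(V).\label{eq:pullback}
\end{gather}
Suppose that $\cA\in\TS(h)$ and $m\in\bN$ satisfy
\begin{gather}
 h(\Lambda^{-km}\cA)=h(\cA)\quad\text{for all }k\ge 0.\label{eq:cycle}
\end{gather}
In this situation we use the following conventions.
After a M\"obius conjugation, $h(\cA)=0$, and we reindex $\cA$ so that
$A_r$ is a component of $h^{-1}(\bD_r)$. We put
\begin{gather*}
 F:=f^{pm},\qquad\nu:=\lambda^m,
\end{gather*}
so that $F(0)=0$ and $F(h(w))=h(\nu w)$,
and we let $V_r^k$ be the component of $F^{-k}(\bD_r)$ containing $0$.
Then $F:V_r^{k+1}\to V_r^k$ is proper, and
\begin{gather}
 \nu^{-k}A_r\text{ is a component of }h^{-1}(V_r^k).\label{eq:tract}
\end{gather}
Indeed, by \eqref{eq:pullback} it is a component of $h^{-1}(V)$
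for some component $V$ of $F^{-k}(\bD_r)$.
By \eqref{eq:Lambda} and \eqref{eq:cycle}, it contains points at which $h$ is
arbitrarily close to $0$, so $V=V_r^k$.

\section{Proof of Theorem \ref{th:main}: direct singularities}\label{sec:direct}

By Theorem \ref{th:DO} (\ref{item:dir}), in proving \eqref{eq:direct}
we may assume that $a:=h(\cA)\in\AT(f)$. Let $m$ be the period of $a$.
The asymptotic value $h(\Lambda^{-km}\cA)$ is mapped to $a$ by $f^{pmk}$,
so it lies in the Fatou set. By Theorem \ref{th:DO} (\ref{item:all}) it is periodic,
and hence it equals $a$. Thus \eqref{eq:cycle} holds, and we adopt the conventions of
\S\ref{sec:known}. Let $D$ be the Fatou component containing $a=0$.
Since $f^m(D)=D$, we have $0\in\EX(f)$ if and only if $F^{-1}(0)\cap D=\{0\}$.

Suppose that $0\in\EX(f)$, and choose $r$ with $\bD_r\subset D$.
Then $V_r^k\subset D$ for all $k$. If $w\in A_r$ and $h(w)=0$,
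then by \eqref{eq:tract}, $h(\nu^{-k}w)$ is a point of $D$ which $F^k$ maps to $0$.
Hence $h(\nu^{-k}w)=0$ for all $k$, and letting $k\to\infty$ gives $z_0=0$.
This is absurd, so $\cA$ is direct.

Suppose that $0\notin\EX(f)$. Choose $a_1\in D\setminus\{0\}$ with $F(a_1)=0$,
and then $a_{j+1}\in D$ with $F(a_{j+1})=a_j$. These points are distinct.
Fix $r>0$, an integer $n>\max\{2\rho,1\}$, and a continuum in $D$ containing
$0,a_1,\ldots,a_n$. On this continuum $F^k\to 0$ uniformly,
so it lies in $V_r^k$ for some $k\ge n$.
By \eqref{eq:tract} and Lemma \ref{th:Iversen},
$h(w)=a_j$ for some $w\in\nu^{-k}A_r$ and $j\le n$.
Then $\nu^kw\in A_r$ and $h(\nu^kw)=F^k(a_j)=0$.
As $r$ was arbitrary, $\cA$ is indirect.

This proves \eqref{eq:direct}. The last assertion of Theorem \ref{th:main} follows from
\eqref{eq:direct} and Theorem \ref{th:DOmore} (\ref{item:converse}).\qed

\section{Proofs of \eqref{eq:periodic} and Theorem \ref{th:poly}}\label{sec:Cremer}

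In this section $\cA$ is a periodic singularity over a Cremer point.
We fix $m\in\bN$ with $\Lambda^m\cA=\cA$ and adopt the conventions of \S\ref{sec:known}.
Both results will follow from the next statement.

\begin{proposition}\label{th:fold}
 Suppose that for some $r_0>0$, the domains $V_r^k$ $(r\le r_0$, $k\ge 0)$ are
 all simply connected. Then for every $r_1>0$ and all sufficiently large $k$,
 $V_{r_1}^k$ contains a critical point of $F$ which no iterate of $F$ maps to $0$.
\end{proposition}

Because $|F'(0)|=1$, the domains $V_r^k$ and $V_r^{k+1}$ have almost the same
hyperbolic metric where $|F^k|$ is small. If the proposition failed,
$F$ would either act there as a rotation, which is incompatible with $\Lambda^m\cA=\cA$,
or shorten some distance by a definite factor too often.
The first alternative is a variant of the snail lemma \cite[\S 16]{Milnor}.
The second is suggested by McMullen's description of degenerating Blaschke products
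as folding maps of trees \cite{McMullen}.

Hyperbolic metrics have curvature $-1$, and $[x,y]$ denotes a geodesic segment.
The following lemma uses the reflection trick from the classical proof of
Lindel\"of's theorem.

\begin{lemma}\label{th:geodesic}
 Let $W$ be conformally a disk and $\Phi:W\to\bD_r$ holomorphic.
 If $x,y\in W$ are joined by a path on which $|\Phi|<t$,
 then $|\Phi|<\sqrt{tr}$ on $[x,y]$.
\end{lemma}

\begin{proof}
 We may assume that $W=\bD$ and that $x,y$ are real.
 The holomorphic function $\Psi(z):=\Phi(z)\overline{\Phi(\bar z)}$ satisfies
 $|\Psi|<tr$ on the given path and on its mirror image.
 Together these form a closed curve, which has odd winding number about
 each point of $[x,y]$ not lying on it.
 By the maximum principle, $|\Phi|^2=|\Psi|<tr$ on $[x,y]$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{th:fold}$]
Fix a repelling cycle $Z$ of $f$ with at least three points.
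We may assume that $r_1\le r_0$ and $\bD_{r_1}\cap Z=\emptyset$.
Then for $r\le r_1$, each $V_r^k$ misses $Z$ and is conformally a disk.

Let $X$ be the union of $F^{-1}(0)$ and the $F$-orbits of those critical points of $F$
which are eventually mapped to $0$. This set is finite, $F(X)\subset X$,
and $F^K(X)=\{0\}$ for some $K\in\bN$.
Arguing by contradiction, suppose that for every $k$ in an infinite set $\mathcal{K}$,
\begin{gather}
 C(F)\cap V_{r_1}^k\subset X.\label{eq:contrary}
\end{gather}

\head{Choice of constants.}
By the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH},
there is $M>0$ such that every $2$-bi-Lipschitz image of a compact interval
in the hyperbolic plane lies within distance $M$ of the geodesic segment
joining its endpoints.
Put $\mu:=F'(0)$, so that $|\mu|=1$ and $\mu\neq 1$. Choose $T>0$ such that
\begin{gather}
 d_{\bD}(\zeta,\mu\zeta)>2M+3\quad\text{when }d_{\bD}(0,\zeta)=T.\label{eq:T}
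\end{gather}
For $\tau\in(0,1/4)$, put $R:=d_{\bD}(1/2,(1-\tau)^2)$ and $\kappa:=\coth(R/2)$.
As $\tau\to 0$, we have $R\to\infty$ and $\kappa\to 1$.
Fix $\tau$ so small that $R>T$, that $\kappa^K<2$, and that
every holomorphic map $G:\{\zeta;d_{\bD}(0,\zeta)<R\}\to\bD$
with $G(0)=0$ and $G'(0)=\mu$ satisfies
\begin{gather}
 d_{\bD}(G(\zeta),\mu\zeta)\le 1\quad\text{when }d_{\bD}(0,\zeta)=T.\label{eq:rotation}
\end{gather}
The last requirement can be met by Montel's theorem and
the case of equality in the Schwarz lemma.

For $x\in X$, let $t_k(x)$ be the infimum of those $t\in(0,r_1]$ for which $x\in V_t^k$,
or $r_1$ if there is no such $t$.
Passing to a subset of $\mathcal{K}$, we assume that each $t_k(x)$ has a limit $t(x)$,
and we put $X_0:=\{x\in X;t(x)=0\}$, which contains $0$.
Choose $r\in(0,r_1)$ smaller than every positive $t(x)$, and so small that
\begin{gather}
 (1-\tau)|z|\le|F(z)|\le(1-\tau)^{-1}|z|\quad(|z|\le r).\label{eq:local}
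\end{gather}
From now on $k\in\mathcal{K}$ is large, so that
\begin{gather}
 X\cap V_r^k=X_0\subset V_{r/4}^k.\label{eq:gap}
\end{gather}

\head{Comparison of metrics.}
Put
\begin{gather*}
 W:=V_r^k,\qquad W_0:=V_{(1-\tau)r}^k,\qquad W_1:=V_{(1-\tau)r}^{k+1},
\end{gather*}
and let $\delta,\delta_0,\delta_1$ be their hyperbolic distances.
Geodesics will be those of $W$.
The map $F:W_1\to W_0$ is proper, and by \eqref{eq:local},
\begin{gather*}
 V_{(1-\tau)^2r}^k\subset W_i\subset W\quad(i=0,1).
\end{gather*}
Let $x,y\in V_{r/4}^k$. By Lemma \ref{th:geodesic}, $|F^k|<r/2$ on $[x,y]$.
By the Schwarz-Pick lemma for $F^k:W\to\bD_r$, we then have $|F^k|<(1-\tau)^2r$ on
the $R$-neighborhood of $[x,y]$ in $W$.
This neighborhood is connected, so it lies in $W_0\cap W_1$.
Hence along $[x,y]$ the hyperbolic density of $W_i$ is at most $\kappa$ times that of $W$, and
\begin{gather}
 \delta(x,y)\le\delta_i(x,y)\le\kappa\,\delta(x,y)
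 \quad(x,y\in V_{r/4}^k,\ i=0,1).\label{eq:compare}
\end{gather}
Taking $x=y=0$, we also see that $W_1$ contains the ball $\{\delta(0,\cdot)<R\}$.

\head{The case $X_0\neq\{0\}$.}
By \eqref{eq:contrary} and \eqref{eq:gap}, $F(X_0)\subset X_0$,
and all critical values of $F:W_1\to W_0$ lie in $X_0$. Put
\begin{gather*}
 \ell:=\min\{\delta(0,x);x\in X_0\setminus\{0\}\}>0.
\end{gather*}
The ball $B:=\{\delta_0(0,\cdot)<\ell\}$ in $W_0$ meets $X_0$ only at $0$.
So each component of $(F|W_1)^{-1}(B)$ is a covering of $B$ branched at most over $0$,
and contains exactly one zero of $F$. By the Schwarz-Pick lemma,
it contains the $\delta_1$-ball of radius $\ell$ about that zero.
Distinct zeros of $F$ in $W_1$ are therefore at $\delta_1$-distance at least $2\ell$,
and \eqref{eq:compare} gives
\begin{gather*}
 \delta(0,x)\ge 2\ell/\kappa\quad\text{if }x\in X_0\setminus\{0\}\text{ and }F(x)=0.
\end{gather*}
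On the other hand, for every $x\in X_0$,
\begin{gather*}
 \delta(0,F(x))\le\delta_0(0,F(x))\le\delta_1(0,x)\le\kappa\,\delta(0,x).
\end{gather*}
Take $x\in X_0$ with $\delta(0,x)=\ell$, and let $j\le K-1$ be the largest integer with
$F^j(x)\neq 0$. Then $2\ell/\kappa\le\delta(0,F^j(x))\le\kappa^j\ell$,
contrary to $\kappa^K<2$.

\head{The case $X_0=\{0\}$.}
Now the simple zero at $0$ is the only zero of $F$ in $W_1$,
so $F:W_1\to W_0$ is conformal.

Since $\Lambda^m\cA=\cA$, \eqref{eq:Lambda} provides a point $w$ with
$w,\nu w\in A_{r/64}$. The function $h$ is bounded on $A_{r/64}$,
so this domain is hyperbolic. Let $L$ be the hyperbolic distance from $w$ to $\nu w$ in it.
Neither $w$ nor $L$ depends on $k$. Put $y:=h(\nu^{-k}w)$.
By \eqref{eq:tract} and the Schwarz-Pick lemma,
\begin{gather}
 y,F(y)\in V_{r/64}^k,\qquad\delta(y,F(y))\le L.\label{eq:bounded}
\end{gather}

We claim that $\delta(0,y)\to\infty$ as $k\to\infty$ in $\mathcal{K}$.
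The conformal maps $\bD\to V_r^k$ fixing $0$ omit $Z$, so they form a normal family.
If the claim failed, then since $y\to z_0\neq 0$,
some sequence of these maps would have a non-constant limit.
Infinitely many $V_r^k$ would then contain a fixed neighborhood $U$ of $0\in J(f)$.
This is impossible, because $F^k(U)\supset Z$ for all large $k$.

By Lemma \ref{th:geodesic}, the segment $\gamma:=[0,y]$ lies in $V_{r/8}^k$,
and then by \eqref{eq:local}, $F(\gamma)\subset V_{r/4}^k$.
As $F$ is an isometry from $\delta_1$ to $\delta_0$ and $\kappa<2$,
\eqref{eq:compare} shows that $F|\gamma$ is $2$-bi-Lipschitz with respect to $\delta$.
Thus $F(\gamma)$ lies within distance $M$ of $[0,F(y)]$.

Let $z\in\gamma$ and $z'\in[0,F(y)]$ be the points at distance $T$ from $0$.
By \eqref{eq:bounded} and the claim, the angle at $0$ between the two segments tends to $0$.
Hence $\delta(z,z')\le 1$ for large $k$.
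Now identify $(W,0)$ conformally with $(\bD,0)$, and apply \eqref{eq:rotation} to $F$
on the ball $\{\delta(0,\cdot)<R\}\subset W_1$. Together with \eqref{eq:T}, this yields
\begin{gather*}
 |\delta(0,F(z))-T|\le 1,\qquad\delta(z,F(z))>2M+2.
\end{gather*}
Choose $z''\in[0,F(y)]$ with $\delta(F(z),z'')\le M$.
The first inequality gives $\delta(z',z'')\le M+1$, so that
$\delta(z,F(z))\le 1+(M+1)+M$. This contradicts the second inequality.
\end{proof}

\begin{lemma}\label{th:two}
 Under the hypothesis of Proposition $\ref{th:fold}$,
 both conclusions of Theorem $\ref{th:poly}$ hold for the cycle $O$ of $0=h(\cA)$.
\end{lemma}

\begin{proof}
 Put $N:=pm$, and let $r_1>0$ be so small that $\bD_{r_1}\cap O=\{0\}$.
 For large $k$, let $c'\in V_{r_1}^k$ be a critical point of $F=f^N$
 given by Proposition \ref{th:fold}. Its $f$-orbit misses $O$.
 Otherwise, as $C(F)$ is finite and $k$ is large,
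 we would have $F^k(c')\in O\cap\bD_{r_1}=\{0\}$.
 By the chain rule, $c:=f^j(c')$ belongs to $C_O$ for some $j$ with $0\le j<N$,
 and $f^{kN-j}(c)\in\bD_{r_1}$. Hence
 \begin{gather*}
  f^n(c)\in\bigcup_{i=0}^{2N}f^i(\bD_{r_1})\quad(kN\le n<(k+1)N).
 \end{gather*}
 Since $r_1$ is arbitrarily small, \eqref{eq:guard} follows.

 Let $C'$ be the set of $c\in C_O$ with $O\subset\omega(c)$.
 The orbits of the other points of $C_O$ stay at a positive distance from $O$,
 so \eqref{eq:guard} also holds with $C'$ in place of $C_O$.
 Every point of $C'$ has an infinite orbit.
 Let $c_0$ be the recurrent critical point given by Theorem \ref{th:Mane}.
 Since $O$ contains no critical point, $\omega(c_0)\neq O$, and so $c_0\in C'$.

 Suppose that the orbit of every $c\in C'$ meets that of $c_0$.
 Then there are $I\in\bN$ and integers $i(c)\ge 0$ such that
 $f^{n+I}(c_0)=f^{i(c)}(f^n(c))$ for all $c\in C'$ and all large $n$.
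 By \eqref{eq:guard} and continuity, $\dist(f^{n+I}(c_0),O)\to 0$,
 contrary to $\omega(c_0)\neq O$.
 Hence some $c_1\in C'$ has an orbit disjoint from that of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:poly}$]
 The singularity in question is periodic by Theorem \ref{th:DOmore} (\ref{item:entire}).
 Normalizing by a translation keeps $f$ a polynomial,
 and then every $V_r^k$ is simply connected by the maximum principle.
 Lemma \ref{th:two} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:periodic}]
 By Theorem \ref{th:DO} (\ref{item:per}), it is enough to exclude the case
 $0=h(\cA)\in\CM(f)\setminus\CM_2(f)$.
 In that case some disk $\bD_{r_0}$ meets the orbit of at most one critical value of $f$.
 So for $r\le r_0$ and $n\ge 0$, $f^{-n}(\bD_r)$ contains at most one critical value of $f$.
 A connected finite covering of a disk which is branched over at most one point is a disk.
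 By induction on $n$, all components of $f^{-n}(\bD_r)$ are simply connected.
 Lemma \ref{th:two} now gives two distinct critical values $f(c_0),f(c_1)$
 whose orbits accumulate at $0$. This is a contradiction,
 and the proof of Theorem \ref{th:main} is complete.
\end{proof}

\section{Proof of Theorem \ref{th:example}}\label{sec:example}

Write $f=f_\mu$. From \eqref{eq:family},
\begin{gather}
 f^{-1}(0)=\{0,\infty\},\qquad f^{-1}(\infty)=\{-1\}.\label{eq:fibers}
\end{gather}
The critical points are $1/(d-1)$, $-1$ and, when $d\ge 3$, $\infty$.
So with $v:=f(1/(d-1))$, the critical values of all iterates of $f$ lie in
the forward invariant set
\begin{gather*}
 P:=\{0,\infty\}\cup\{f^j(v);j\ge 0\}.
\end{gather*}
In this section $V_r^n$ denotes the component of $f^{-n}(\bD_r)$ containing $0$.
The example works because, once such a pullback contains $\infty$,
all further preimages of it are connected.

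\begin{lemma}\label{th:connected}
 Suppose that $0\in J(f)$. For every $r>0$ there is $n(r)$ such that
 for all $n\ge n(r)$ and $j\ge 0$,
 \begin{gather*}
  \infty\in V_r^n,\qquad f^{-j}(V_r^n)=V_r^{n+j}.
 \end{gather*}
\end{lemma}

\begin{proof}
 Suppose that no $V_r^n$ contains $\infty$. By \eqref{eq:fibers},
 each proper map $f:V_r^{n+1}\to V_r^n$ then has a single, simple zero, and so is conformal.
 Thus $f^n$ has a univalent inverse branch $\bD_r\to V_r^n\subset\bC$
 which fixes $0$ with derivative of modulus one.
 By Koebe's theorem, $\bD_{r/4}\subset V_r^n$ for all $n$, contrary to $0\in J(f)$.

 Hence $\infty\in V_r^n$ for some $n$.
 Every component of $f^{-1}(V_r^n)$ is mapped onto $V_r^n$, so it contains $-1$.
 Therefore $f^{-1}(V_r^n)$ is connected and equals $V_r^{n+1}$.
 It contains $\infty$, because $f(\infty)=0\in V_r^n$.
 The lemma follows by induction.
\end{proof}

\head{Proof of (\ref{item:every}).}
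Let $0$ be a Cremer point, and let $h$ be a Schr\"oder map of $f$ as in \eqref{eq:Schroder}.
We first observe that if $pk\ge n(r)$,
then every component $Y$ of $h^{-1}(V_r^{pk})$ is unbounded.
By \eqref{eq:pullback} and Lemma \ref{th:connected},
$\lambda^{-j}Y$ is a component of $h^{-1}(V_r^{p(k+j)})$ for each $j\ge 0$.
By Lemma \ref{th:Iversen}, the closure of $h(\lambda^{-j}Y)$ therefore contains
both $0$ and $\infty$. If $Y$ were bounded,
these sets would shrink to $\{z_0\}$ as $j\to\infty$.

Choose $r_j\searrow 0$ and increasing integers $k_j$ with $pk_j\ge n(r_j)$,
and let $Y_1$ be any component of $h^{-1}(V_{r_1}^{pk_1})$.
Suppose that a component $Y_j$ of $h^{-1}(V_{r_j}^{pk_j})$ has been chosen.
Then $\lambda^{k_j-k_{j+1}}Y_j$ is a component of $h^{-1}(V_{r_j}^{pk_{j+1}})$.
By Lemma \ref{th:Iversen}, its image meets the subdomain $V_{r_{j+1}}^{pk_{j+1}}$,
so it contains a component $Y_{j+1}$ of $h^{-1}(V_{r_{j+1}}^{pk_{j+1}})$.

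By \eqref{eq:pullback}, $\lambda^{k_j}Y_j$ is a component of $h^{-1}(\bD_{r_j})$.
These components are nested and unbounded.
A point common to all of them would be a zero of $h$,
but the component of $h^{-1}(\bD_r)$ containing a given zero is bounded for small $r$.
So they define a transcendental singularity over $0$.\qed

\head{Proof of (\ref{item:generic}).}
For $r>0$, let $\mathcal{U}_r$ be the set of $\mu$ on the unit circle
for which there are a compact set $\Gamma\subset\hbC$ and $n\in\bN$ such that
\begin{gather}
 \begin{gathered}
  f_\mu^n(\Gamma)\subset\bD_r,\text{ and}\\
  \text{every component of }\hbC\setminus\Gamma\text{ has spherical diameter}<r.
 \end{gathered}\label{eq:net}
\end{gather}
Clearly $\mathcal{U}_r$ is open.

\begin{lemma}\label{th:parabolic}
 Every root of unity belongs to $\mathcal{U}_r$.
\end{lemma}

\begin{proof}
 Let $\mu^q=1$, so that $0$ is parabolic. Its immediate basin contains a critical point,
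 which must be $1/(d-1)$ since $-1$ and $\infty$ land on $0$.
 Thus all critical orbits converge to $0$. By Sullivan's theorem and
 the classification of periodic Fatou components, $f^n\to 0$ throughout the Fatou set.

 Join $v$ to $f^q(v)$ by an arc $\alpha$ in the immediate basin.
 The set $\{0\}\cup\bigcup_{j\ge 0}f^j(\alpha)$ is connected,
 and $f^n\to 0$ uniformly on it.
 Choose $0<s<t<r$ such that the circles $\partial\bD_s,\partial\bD_t$ miss
 the countable set $P$. By what we have just seen and Lemma \ref{th:connected},
 we can fix $n$ with $P\subset V_s^n$.

 Each of $V_s^n$ and $V_t^n$ is bounded by finitely many disjoint analytic Jordan curves.
 Let $E$ be one of the finitely many components of $\hbC\setminus\overline{V_t^n}$.
 Its closure lies in a component $E'$ of $\hbC\setminus\overline{V_s^n}$,
 which is a Jordan domain disjoint from $P$.
 So all inverse branches of all iterates of $f$ are univalent on $E'$.
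 They omit $P$, and hence form a normal family.

 We claim that the diameters of the components of $f^{-j}(E)$ tend to $0$ uniformly
 as $j\to\infty$; this is a case of the shrinking lemma (cf.\ \cite{LM}).
 Otherwise some sequence of branches has a non-constant limit,
 and there is a disk $B$ with $f^j(B)\subset E'$ for infinitely many $j$.
 But $E'$ misses a neighborhood of $0$. If $B$ meets $J(f)$,
 then $0\in f^j(B)$ for all large $j$, and if it does not, then $f^j\to 0$ on $B$.
 Both are impossible.

 For large $j$, the set $\Gamma:=f^{-j}(\overline{V_t^n})$ therefore satisfies
 \eqref{eq:net}, with $n+j$ in place of $n$.
\end{proof}

By Baire's theorem, removing the roots of unity from $\bigcap_{j\in\bN}\mathcal{U}_{1/j}$
leaves a dense $G_\delta$ subset of the circle. Let $\mu$ belong to it,
and let $\Gamma_j,n_j$ satisfy \eqref{eq:net} with $r=1/j$.
If $0$ were the center of a Siegel disk, a fixed invariant circle in that disk would meet
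$\Gamma_j$, and hence $\bD_{1/j}$, for all large $j$. So $0$ is a Cremer point.

Let $h$ be a Schr\"oder map of $f$. We construct continua surrounding the origin
on which $h$ is small; continua on which $h$ is large play a similar role in \cite{MP}.
Choose $k_j$ with $0\le pk_j-n_j<p$. Then
\begin{gather*}
 \max_{\Gamma_j}|f^{pk_j}|\to 0\quad(j\to\infty).
\end{gather*}
In particular $z_0\notin\Gamma_j$ for large $j$.
The component of $\hbC\setminus\Gamma_j$ containing $z_0$ has diameter less than $1/j$.
For large $j$, the local inverse of $h$ at $z_0$ therefore maps it onto
a bounded domain $G_j\ni 0$ with $h(\partial G_j)\subset\Gamma_j$.
The outer boundary $\Sigma_j$ of $\lambda^{k_j}G_j$ is a continuum separating $0$ from $\infty$,
and by \eqref{eq:Schroder},
\begin{gather}
 \max_{\Sigma_j}|h|\to 0\quad(j\to\infty).\label{eq:web}
\end{gather}
Fix $R>0$. If $r$ is small, then each component of $h^{-1}(\bD_r)$ meeting $\overline{\bD_R}$
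lies in a small disk about a zero of $h$, and this disk does not contain $0$.
So $\Sigma_j\cap\overline{\bD_R}=\emptyset$ for large $j$.
It follows that every unbounded domain in $\bC$ meets $\Sigma_j$ for all large $j$.

Now let $\cA=\{A_r\}\in\TS(h)$. Each $A_r$ meets $\Sigma_j$ for all large $j$,
so $h(\cA)=0$ by \eqref{eq:web}. Using \eqref{eq:web} again,
$A_r$ contains $\Sigma_j$ for all large $j$, and this determines $A_r$.
Hence $h$ has at most one transcendental singularity.
By (\ref{item:every}) it has exactly one, which $\Lambda$ must fix.\qed

\section{Proofs of Corollaries \ref{th:exact} and \ref{th:complete}}\label{sec:coro}

\begin{proof}[Proof of Corollary $\ref{th:exact}$]
 By Theorem \ref{th:DOmore} (\ref{item:entire}) and Theorem \ref{th:DO} (\ref{item:per}),
 every asymptotic value of a Schr\"oder map of $f$ is an attracting, parabolic or
 Cremer periodic point. Theorem \ref{th:poly} excludes the last possibility.
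 The reverse inclusion is Theorem \ref{th:DOmore} (\ref{item:converse}).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{th:complete}$]
 The Schr\"oder maps of $z^d+c$ are entire of finite order.
 By Theorem \ref{th:DOmore} (\ref{item:complete}), such a function fails to be complete
 exactly when it has a finite asymptotic value. Now apply Corollary \ref{th:exact}.
\end{proof}

\end{document}
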